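\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\df}{\operatorname{df}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Four perfect matchings and colouring defect 4]
{Covering cubic graphs of colouring defect 4\\ with four perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colouring defect of a bridgeless cubic graph is the least number of
edges that three perfect matchings can miss. Karab\'a\v{s},
M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera proved that four perfect
matchings cover every cyclically $4$-edge-connected cubic graph of
defect $3$ other than the Petersen graph. For defect $4$, a theorem of
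Steffen gives five perfect matchings. We prove that four suffice for
defect $4$ as well. We also characterise the bridgeless cubic graphs of
defect $4$ that require five perfect matchings, provided that no two
disjoint triangles are joined by an edge. The first result cannot be
extended to defect $6$, and the case of defect $5$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{perfect matching index} $\pi(G)$ of a bridgeless
cubic graph $G$ is the least number of perfect matchings whose union is
$E(G)$. Berge conjectured that $\pi(G)\le5$, and a cover with at most
five perfect matchings is called a \emph{Berge cover}. The value $3$
occurs exactly for $3$-edge-colourable graphs, while the Petersen graph
$Pg$ has index $5$.

One way to approach the conjecture is through the \emph{colouring
defect} $\df(G)$, the least number of edges outside a union of three
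perfect matchings. Steffen \cite{S} showed that a nonzero defect is at
least $3$, and that cyclically $4$-edge-connected cubic graphs of defect
at most $4$ have Berge covers. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela,
and \v{S}koviera \cite{KMNS} found Berge covers for all bridgeless cubic
graphs of defect $3$. They also lowered the number of perfect matchings
from five to four for cyclically $4$-edge-connected graphs of defect $3$
different from $Pg$. In \cite{KMNS2} they went on to describe all graphs
with defect $3$ and perfect matching index $5$. For defect $4$, the best
bound we know of in the literature is still Steffen's.

We extend the last two results to defect $4$.

\medskip

First, we prove that defect $4$ brings no new exception among cyclically
$4$-edge-connected graphs.

\begin{theorem}\label{thm:1}
Every cyclically $4$-edge-connected cubic graph $G$ with $\df(G)\le4$,
other than the Petersen graph, has $\pi(G)\le4$.
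\end{theorem}

By \cite[Theorem~3.1]{S}, each of these graphs therefore has a $5$-cycle
double cover and a cycle cover of the smallest possible length
$\frac43|E(G)|$.

Second, we determine the exceptions that arise from small edge cuts. A
set $X$ of vertices is \emph{colourable} if the edges incident with $X$
can be coloured with three colours so that every vertex of $X$ meets all
three. A \emph{Petersen partition} of $G$ is a partition of $V(G)$ into
ten colourable sets whose contraction produces $Pg$. It is \emph{tight}
if every perfect matching of $G$ has exactly one edge leaving each part.

\begin{theorem}\label{thm:2}
Let $G$ be a connected bridgeless cubic graph with $\df(G)\le4$ in which
no two disjoint triangles are joined by an edge. If $G$ has a tight
Petersen partition, then $\pi(G)=5$. Otherwise $\pi(G)\le4$.
\end{theorem}

For defect $3$, a characterisation of this kind is the result of
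\cite{KMNS2} mentioned above. The new case is that of defect $4$.

Theorem~\ref{thm:1} becomes false if the bound $4$ on the defect is
replaced with $6$, as we show in the last section. We have not been able
to settle defect $5$. For larger defects we obtain Berge covers under an
additional assumption (Proposition~\ref{prop:14}).

\medskip

Our proofs start, as in \cite{KMNS}, from the observation that the graph
is nearly bipartite unless a single perfect matching contains all the
uncovered edges. We then retain only one of the three given matchings
and look for three new ones that cover its complementary $2$-factor $F$.
These are obtained by adding a suitable perfect matching to $F$ and
$3$-edge-colouring the resulting cubic multigraph. Adding perfect
matchings to the whole graph is used in a related way in \cite{MMMZ}.
The theorem on almost bipartite graphs from \cite{KMNS} is an important
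ingredient.

Section~\ref{sec:prelim} collects the known results that we need.
Section~\ref{sec:cores} deals with cores and reductions, and
Section~\ref{sec:tools} develops the main tools. Theorems~\ref{thm:1}
and~\ref{thm:2} are proved in Sections~\ref{sec:thm1}
and~\ref{sec:thm2}. Section~\ref{sec:larger} concerns graphs with larger
defect.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs.} Graphs are finite and may have parallel
edges. A \emph{circuit} is a connected $2$-regular graph. We write
$\delta(X)$ for the set of edges with exactly one end in a vertex set
$X$. A connected graph is \emph{cyclically $4$-edge-connected} if no set
of at most three edges separates two circuits. In a cubic graph, every
set $X$ with $|X|\ge2$ and $|\delta(X)|\le3$ spans a circuit.

If $|\delta(X)|=3$, then $G/X$ arises by contracting $X$ to a vertex. If
$|\delta(X)|=2$, then $G/X$ arises by replacing $X$ and $\delta(X)$ with
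a single edge. Both operations preserve the class of connected
bridgeless cubic graphs.

\medskip

\noindent\textbf{2.2. Edge colourings.} A cubic graph is
\emph{colourable} if it has a proper $3$-edge-colouring. This is
equivalent to having two disjoint perfect matchings, and to having a
$2$-factor with no odd circuit. It is well known that $Pg$ is the only
uncolourable bridgeless cubic graph with at most ten vertices.

The size of the intersection of a perfect matching with $\delta(X)$ has
the parity of $|X|$. For the same reason, a colouring of a set $X$ gives
the edges of $\delta(X)$ equal colours if $|\delta(X)|=2$, and distinct
colours if $|\delta(X)|=3$. In particular, a graph is colourable whenever
both sides of some $3$-edge-cut are.

We use two sufficient conditions for colourability.

\begin{theorem}[{\cite[Section~4]{KMNS}}]\label{thm:almost}
A bridgeless cubic graph that can be made bipartite by deleting at most
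two edges is colourable.
\end{theorem}

\begin{lemma}\label{lem:even}
Let $A$ be an independent set and $N$ a perfect matching of a cubic
graph $G$. If the edges of $G-N$ with no end in $A$ form disjoint paths
of even length, then $G$ is colourable.
\end{lemma}

\begin{proof}
A circuit of $G-N$ consists of some of these paths and of two edges for
each of its vertices in $A$. Hence it is even.
\end{proof}

\noindent\textbf{2.3. Perfect matchings.} A graph is
\emph{factor-critical} if deleting any one vertex leaves a graph with a
perfect matching. Besides Hall's theorem, we need the following two
results.

\begin{theorem}[Gallai and Edmonds, see {\cite[Theorem~2.2.3]{D}}]
\label{thm:GE}
If a graph $H$ has no perfect matching, then there is a set
$S\subseteq V(H)$ such that $H-S$ has more than $|S|$ components, all of
them factor-critical.
\end{theorem}

\begin{theorem}[Edmonds \cite{E}]\label{thm:Edmonds}
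A nonnegative edge weighting is a convex combination of perfect
matchings if and only if the total weight at each vertex is $1$ and the
weight of $\delta(X)$ is at least $1$ whenever $|X|$ is odd.
\end{theorem}

\section{Cores and reductions}\label{sec:cores}

\noindent In this section $G$ is a connected bridgeless cubic graph.
Following \cite{KMNS,S}, a \emph{$3$-array} is a triple $M_1,M_2,M_3$ of
perfect matchings. An edge is \emph{uncovered}, \emph{simply},
\emph{doubly}, or \emph{triply covered} according to the number of
matchings containing it. The edges that are not simply covered form the
\emph{core}. A vertex of the core meets either one edge of each of the
first three kinds, or two uncovered edges and a triply covered one.

We call a $3$-array \emph{short} if its core is a circuit of length at
most $8$. Uncovered and doubly covered edges then alternate along the
core. If the length is at most $4$, then two of the matchings are
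disjoint and $G$ is colourable.

The next lemma is essentially contained in \cite[Section~5]{KMNS}.

\begin{lemma}\label{lem:short}
If $\df(G)\in\{3,4\}$ and no two disjoint triangles of $G$ are joined by
an edge, then $G$ has a short $3$-array.
\end{lemma}

\begin{proof}
Take a $3$-array with $\df(G)$ uncovered edges. No circuit of length $2$
or $4$ alternates between uncovered edges and edges covered more than
once. Indeed, some $M_i$ would contain all its edges of the latter kind,
and switching $M_i$ along the circuit would cover more edges.

If there are $d$ doubly and $t$ triply covered edges, then
$\df(G)=d+2t$. For $t=0$, the core is a union of even circuits of length
at least $6$ with at most eight vertices in total, so the array is
short. For $t=2$, the core is a cubic graph on four vertices, so it
equals $G$, and $G$ is colourable. Finally, let $uv$ be the only triply
covered edge. The rest of the core has at most six edges and consists of
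two odd $u$--$v$ paths, or of two disjoint odd circuits through $u$ and
$v$. In the first case the shorter path and $uv$ form an excluded
circuit. In the second case both circuits are triangles, since $G$ has
no loop.
\end{proof}

A set $X\subseteq V(G)$ is \emph{reducible} if $|X|\ge2$,
$|\delta(X)|\in\{2,3\}$, $X$ is colourable, and $G/X$ has a short
$3$-array.

\begin{lemma}\label{lem:lift}
If $X$ is reducible, then $\pi(G)\le\pi(G/X)$. Moreover, if $G/X$ has a
Petersen partition, then so does $G$.
\end{lemma}

\begin{proof}
Fix a colouring of $X$ and a cover of $G/X$ with perfect matchings. If
$|\delta(X)|=3$, extend each matching by the colour class of its edge in
$\delta(X)$. If $|\delta(X)|=2$, extend the matchings containing the new
edge by the colour class containing $\delta(X)$. At least two matchings
avoid the new edge, and we extend them by the other two colour classes,
using both. In either case we obtain a cover of $G$.

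For the second statement, substitute $X$ for the new vertex, or add $X$
to a part containing an end of the new edge. After a permutation of
colours, the colourings of $X$ and of that part agree.
\end{proof}

\begin{lemma}\label{lem:reducible}
Let $G$ be uncolourable and have a short $3$-array with core $C$. Each
of the following conditions implies that $G$ has a reducible set.
\begin{enumerate}[{\rm(i)}]
\item Some $X\subseteq V(G)-V(C)$ has $|X|\ge2$ and $|\delta(X)|\le3$.
\item An edge of $C$ has a parallel edge.
\item Some $3$-edge-cut with at least two vertices on each side contains
an uncovered edge.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the array colours $X$ and induces an array of $G/X$ with core
$C$. In (ii), take the two ends of the parallel edges as $X$; the core
becomes shorter by two.

In (iii), $C$ has exactly two edges in the cut and, by parity, each
$M_i$ has exactly one. Contracting either side therefore gives a graph
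with a $3$-array whose core is an even circuit. The two lengths add up
to $|C|+2\le10$. One of them is at most $4$, so the side retained in that
graph is colourable. The other length is at most $8$, so this side is
reducible.
\end{proof}

\section{Tools}\label{sec:tools}

\noindent Throughout this section we assume the following.
\begin{itemize}
\item[$(*)$] $G$ is a connected bridgeless cubic graph with
$\pi(G)\ge5$ and no reducible set, and $M_1,M_2,M_3$ is a short
$3$-array of $G$ with core $C$.
\end{itemize}
Put $H=G-V(C)$. An edge outside $C$ has \emph{colour} $i$ if it belongs
to $M_i$. For $v\in V(C)$, let $f_v$ be the edge at $v$ that is not on
$C$.

\medskip

\noindent\textbf{4.1. The core.} Any two of the matchings intersect, and
there are at most four doubly covered edges. We may therefore assume
that
\[
M_2\cap M_3=\{aa'\}\qquad\text{and}\qquad M_1\cap M_3=\{bb'\}.
\]
Deleting these two edges from $C$ leaves two paths of odd length, say
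$R$ from $a$ to $b$ and $R'$ from $a'$ to $b'$. There are three types of
core:
\[
\begin{array}{lll}
\text{type I:}  & R=ax_1x_2b,       & R'=a'b',\\
\text{type II:} & R=ax_1x_2x_3x_4b, & R'=a'b',\\
\text{type III:}& R=ax_1x_2b,       & R'=a'y_1y_2b'.
\end{array}
\]
The vertices $x_i$ and $y_i$ are \emph{inner}. The edges $f_a,f_{a'}$
have colour $1$, the edges $f_b,f_{b'}$ have colour $2$, and $f_v$ has
colour $3$ for every inner vertex $v$. Both $R$ and $R'$ begin and end
with an uncovered edge.

A vertex of $C$ is \emph{even} or \emph{odd} according to its distance
from $a$ along $R$, or from $a'$ along $R'$. Reversing both paths and
exchanging the colours $1$ and $2$ preserves this setting and exchanges
the parities. We call this symmetry the \emph{reflection}. In type III
we may also exchange $R$ and $R'$.

\medskip

\noindent\textbf{4.2. Blocks.} The first lemma adapts the description of
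$6$-edge-cuts in \cite[Section~4]{KMNS}.

\begin{lemma}\label{lem:tutte}
There is a set $S_0\subseteq V(H)$ such that the set $A$ of components
of $H-S_0$ consists of $|S_0|+2$ factor-critical graphs. Call an edge
\emph{regular} if it leaves a member of $A$. The regular edges of
colour~$1$ match $A$ bijectively with $S_0\cup\{a,a'\}$, and those of
colour~$2$ match $A$ bijectively with $S_0\cup\{b,b'\}$. Moreover, one of
the following holds.
\begin{enumerate}[{\rm(i)}]
\item $|C|=6$, all members of $A$ are single vertices, and all edges
outside $C$ are regular.
\item $|C|=8$, one member $L$ of $A$ has $|\delta(L)|=5$, the others are
single vertices, and all edges outside $C$ and $L$ are regular.
\item $|C|=8$, all members of $A$ are single vertices, and exactly one
edge $g$ outside $C$ is not regular. It has colour $3$ and both ends in
$S_0\cup V(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
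A perfect matching of $H$, together with the uncovered edges, would
complete a cover of $G$ with four perfect matchings. Hence
Theorem~\ref{thm:GE} applies to $H$ and gives a set $S_0$. As $H$ has
even order, $|A|\ge|S_0|+2$. Every member of $A$ has odd order, so an
edge of $M_1$ leaves it, and this edge ends in $S_0\cup\{a,a'\}$. This
proves that $|A|=|S_0|+2$ and gives the bijection for colour $1$.
Colour $2$ is analogous.

Let $e$ be the number of edges outside $C$ with both ends in
$S_0\cup V(C)$. Counting edge-ends at this set gives
\[
\sum_{L\in A}\bigl(|\delta(L)|-3\bigr)+2e=|C|-6 .
\]
Each term is even and nonnegative. A component $L$ with $|\delta(L)|=3$
is a single vertex by Lemma~\ref{lem:reducible}(i), and the statement
follows.
\end{proof}

For $Y\subseteq S_0\cup V(C)$, let $N(Y)$ be the set of members of $A$
adjacent to $Y$. A set $Z\subseteq A\cup S_0$ is \emph{closed} if
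$N(Z\cap S_0)\subseteq Z$. We identify $Z$ with the corresponding set of
vertices of $G$, and define its \emph{surplus} as
\[
\sigma(Z)=|Z\cap A|-|Z\cap S_0|.
\]
Put $\varepsilon(Z)=2$ if $Z$ contains the component $L$ from
Lemma~\ref{lem:tutte}(ii). Otherwise let $\varepsilon(Z)$ be the number
of ends of $g$ in $Z$, which is zero if $g$ does not exist. Exactly
$3\sigma(Z)+\varepsilon(Z)$ regular edges leave a closed set $Z$, and the
only other edge that can leave it is $g$. Thus
\begin{equation}\label{eq:cut}
|\delta(Z)|\le3\sigma(Z)+2,
\qquad\text{and}\qquad
|\delta(Z)|=3\sigma(Z)\ \text{ if }\varepsilon(Z)=0 .
\end{equation}
A nonempty closed set with $\sigma(Z)\le0$ would have at least two
vertices and at most two leaving edges, contrary to
Lemma~\ref{lem:reducible}(i). So every nonempty closed set has positive
surplus.

A \emph{block} is a maximal closed set of surplus $1$. Unions and
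intersections of closed sets are closed, and
$\sigma(Z\cup Z')+\sigma(Z\cap Z')=\sigma(Z)+\sigma(Z')$. It follows that
distinct blocks are disjoint. Every member of $A$ lies in a block.

Let $S$ be the set of vertices of $S_0$ that lie in no block. There are
$|S|+2$ blocks. Let $\Gamma$ be the bipartite multigraph with the blocks
on one side and $S\cup V(C)$ on the other, whose edges are the regular
edges leaving the blocks. A vertex $v$ of $C$ that is not an end of $g$
has a unique neighbour $\beta(v)$ in $\Gamma$, and we say that $v$ is
\emph{attached} to $\beta(v)$. For distinct $u,v\in V(C)$, a
\emph{$uv$-matching} is a matching of $\Gamma$ that covers exactly the
blocks, the set $S$, and the vertices $u$ and $v$. For example, the edges
of colour $1$ in $\Gamma$ form an $aa'$-matching, and those of colour $2$
form a $bb'$-matching.

\begin{lemma}\label{lem:blocks}
The following statements hold.
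\begin{enumerate}[{\rm(i)}]
\item In $\Gamma$, a block $X$ meets one edge of colour $1$, one of
colour $2$, and $1+\varepsilon(X)$ of colour $3$. If $\varepsilon(X)=0$,
then $X$ is a single vertex.
\item For each edge $h$ of $\Gamma$ at a block $X$, some matching of
$G[X]$ covers all vertices of $X$ except the end of $h$.
\item For attached vertices $u$ and $v$, a $uv$-matching exists if and
only if $\beta(u)\ne\beta(v)$.
\item At least two blocks have an inner vertex attached. If exactly two
do, then $g$ has no end in $S$, all other blocks have $\varepsilon=0$,
and all edges of $\Gamma$ of colour $3$ at these two blocks end on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from Lemma~\ref{lem:tutte}, the count leading to
\eqref{eq:cut}, and Lemma~\ref{lem:reducible}(i).

For (ii), each nonempty $Y\subseteq X\cap S_0$ has $|N(Y)|\ge|Y|+1$,
because $Y\cup N(Y)$ is closed. By Hall's theorem we can match
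$X\cap S_0$ with the members of $X\cap A$ not incident with $h$.
Factor-criticality completes the matching.

For (iii), necessity is clear. A nonempty set $Y\subseteq S$ and its
neighbouring blocks form a closed set that lies in no block, so its
surplus is at least $2$. Hence $Y$ has at least $|Y|+2$ neighbours in
$\Gamma$. If $\beta(u)\ne\beta(v)$, Hall's condition therefore holds for
$S\cup\{u,v\}$.

For (iv), the sum of $\varepsilon(X)$ over all blocks, plus the number of
ends of $g$ in $S\cup V(C)$, equals $|C|-6$. There are $|C|-4$ inner
vertices. Each is attached or is an end of $g$, and at most
$1+\varepsilon(X)$ of them are attached to $X$. Comparing the two counts
gives both assertions.
\end{proof}

Suppose that exactly two blocks have inner vertices attached, and that
$u$ and $v$ are inner vertices attached to different blocks. By (iv), the
edges $f_u$ and $f_v$ together with all edges of colour $3$ in
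$\Gamma-V(C)$ form a $uv$-matching. We call it the \emph{full}
$uv$-matching.

\medskip

\noindent\textbf{4.3. Covering the complement of $M_3$.} Let $F$ be the
subgraph of $\Gamma$ formed by the edges of colours $1$ and $2$. Let $u$
and $v$ be at odd distance on $C$, and let $K$ be a $uv$-matching. Define
$G_K$ to be the cubic multigraph on $V(\Gamma)$ obtained from the
$2$-factor $F\cup R\cup R'$ by adding a new copy of each edge of $K$ and
of each edge of the unique perfect matching of $C-\{u,v\}$.

\begin{lemma}\label{lem:GK}
The graph $G_K$ is not colourable.
\end{lemma}

\begin{proof}
Suppose it is. We extend each colour class to a perfect matching of $G$,
one block at a time. If the class meets a block $X$ in the edge of $F$
of colour $i$, use the edges of $M_i$ inside $X$. If it meets $X$ in the
added edge, use Lemma~\ref{lem:blocks}(ii). The three resulting
matchings cover $R$, $R'$, and all edges of colours $1$ and $2$. Together
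with $M_3$ they cover $G$, contrary to $(*)$.
\end{proof}

The graph $F$ consists of even circuits and two paths of even length,
each joining $\{a,a'\}$ to $\{b,b'\}$. If the paths joined $a$ to $b'$
and $a'$ to $b$, then $F\cup R\cup R'$ would have no odd circuit. This
contradicts Lemma~\ref{lem:GK} for any $aa'$-matching $K$. Thus one path,
$P$, joins $a$ to $b$, and the other, $P'$, joins $a'$ to $b'$. The only
odd circuits of the $2$-factor are $P\cup R$ and $P'\cup R'$.

\begin{lemma}\label{lem:cross}
Let $t$ be an inner vertex of $R$, let $t'$ be a vertex of $R'$ of the
same parity, and let $K$ be a $tt'$-matching. Then every path of $G_K$
from $P\cup R$ to $P'\cup R'$ uses $aa'$ or $bb'$.
\end{lemma}

\begin{proof}
By reflection, assume that $t$ and $t'$ are odd. The perfect matching of
$C-\{t,t'\}$ then contains $aa'$ but not $bb'$. Put the blocks and all
even vertices of $C$ other than $a$ in one class, and the remaining
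vertices of $G_K$ in another. The only edges within a class are $f_{a'}$
and $ax_1$, neither of which has been duplicated. By
Theorem~\ref{thm:almost} and Lemma~\ref{lem:GK}, $G_K$ has a bridge. Each
side of the bridge has odd order and thus contains an odd circuit of the
$2$-factor. The bridge therefore separates $P\cup R$ from $P'\cup R'$, so
it is the edge $aa'$.
\end{proof}

Define a digraph $D$ whose nodes are the components of $F$ and the inner
vertices. Each edge of $\Gamma$ of colour $3$ gives an arc, directed away
from the node containing its block. For a $uv$-matching $K$, let $D_K$ be
the spanning subdigraph formed by the arcs in $K$. Counting the vertices
on the two sides of $\Gamma$ shows that, in $D_K$, outdegree minus
indegree is $0$ at each circuit of $F$. At each of $P$ and $P'$ it equals
$1$ minus the number of ends of the path in $\{u,v\}$. It is $-1$ at an
inner vertex in $\{u,v\}$ and $0$ at other inner vertices.

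\begin{lemma}\label{lem:path}
Let $Q$ be a directed path in $D$ from $P$ to an inner vertex $t$ that
avoids $P'$. Then $E(F)\cup E(Q)$ contains both an $a't$-matching and a
$b't$-matching.
\end{lemma}

\begin{proof}
Take the edges of $Q$. They cover one block of $P$, and one block and one
vertex of $S$ on each circuit visited by $Q$. The uncovered parts of
these circuits and of $P-\{a,b\}$ are paths of even order. Add their
perfect matchings, a perfect matching of each remaining circuit of $F$,
and the perfect matching of $P'-b'$ or of $P'-a'$.
\end{proof}

An attached inner vertex $t$ of $R$ is \emph{hidden} if every directed
path in $D$ from $P$ to $t$ visits $P'$. By Lemmas~\ref{lem:path}
and~\ref{lem:blocks}(iii), every inner vertex of $R$ attached to
$\beta(a')$ or $\beta(b')$ is hidden.

\begin{lemma}\label{lem:hidden}
If $t$ is hidden, then $\beta(t')=\beta(t)$ for every attached vertex
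$t'$ of $R'$ of the same parity as $t$.
\end{lemma}

\begin{proof}
Otherwise there is a $tt'$-matching $K$. Only $P$ and $P'$ can have
outdegree greater than indegree in $D_K$, so $D_K$ has a directed path
from one of them to $t$. Since $t$ is hidden, this path contains $P'$. It
yields a path in $G_K$ from $P'$ to $t$ that avoids the edges of $C$,
contrary to Lemma~\ref{lem:cross}.
\end{proof}

A pair $(x_i,x_j)$ is \emph{admissible} if $i$ is odd, $j$ is even, and
$i<j$.

\begin{lemma}\label{lem:admissible}
Let $(u,v)$ be an admissible pair of vertices attached to different
blocks.
\begin{enumerate}[{\rm(i)}]
\item For every $uv$-matching $K$, the set $E(F)\cup K$ contains no
$a'v$-matching, no $b'u$-matching, and no $ab$-matching.
\item Both $u$ and $v$ are hidden. In particular, $\beta(u)=\beta(b')$
and $\beta(v)=\beta(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $G_K$ contains all of $C$. If $|C|=8$, the other two inner
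vertices are joined by two parallel edges. We replace them and their
incident edges with a single edge, which does not affect colourability.
Now $C$ has become the hexagon $a'auvbb'$, and the three listed pairs are
its pairs of opposite vertices. A matching of any of the listed kinds
extends, by two edges of the hexagon, to a perfect matching. The other
four edges of the hexagon form two paths of length $2$. So $G_K$ is
colourable by Lemma~\ref{lem:even}, applied to the set of blocks. This
contradicts Lemma~\ref{lem:GK}.

(ii) Suppose that $t\in\{u,v\}$ is not hidden, and let $t^*$ be the other
vertex of the pair. Let $J$ be the $a't$-matching constructed in
Lemma~\ref{lem:path}; it contains the perfect matching of $P'-b'$. The
symmetric difference of $J$ and any $uv$-matching contains a
$J$-alternating path from $a'$ to $t^*$. This path avoids $b'$, and it
leaves $a'$ and each of its vertices in $S$ along an edge of $J$. Its
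last vertex on $P'$ is therefore a block $X$. Replace its segment from
$a'$ to $X$ with the corresponding segment of $P'$. The result is again a
$J$-alternating path. Switching $J$ along it gives a $uv$-matching $K$
such that no arc of $D_K$ enters $P'$.

In $D_K$, the node $P$ has outdegree greater than indegree, so a directed
path leads from $P$ to $u$ or $v$. It cannot visit $P'$. By
Lemma~\ref{lem:path}, $E(F)\cup K$ contains a $b'u$-matching or an
$a'v$-matching, contrary to (i). The last assertion follows from
Lemma~\ref{lem:hidden}.
\end{proof}

\noindent\textbf{4.4. Perfect matchings through $g$.} Assume now that $g$
exists, so $|C|=8$ and $A$ is an independent set of vertices. A set of
four vertices of $C$ is \emph{good} if it consists of three consecutive
vertices and the vertex opposite the middle one.

\begin{lemma}\label{lem:good}
If $Y$ is good, then no matching of $G-E(C)$ containing $g$ covers
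exactly $V(H)\cup Y$.
\end{lemma}

\begin{proof}
Two edges of $C$ would extend it to a perfect matching. The other edges
of $C$ form paths of lengths $2$ and $4$, so $G$ would be colourable by
Lemma~\ref{lem:even}.
\end{proof}

Let $X$ be a block containing exactly one end $s$ of $g$. Four edges of
$\Gamma$ meet $X$. A pair of them is \emph{feasible} if their ends in $X$
are distinct. In particular, the two edges of colour $3$ form a feasible
pair.

\begin{lemma}\label{lem:feasible}
The following statements hold for such a block $X$.
\begin{enumerate}[{\rm(i)}]
\item If a feasible pair has ends $p$ and $q$ in $X$, then
$G[X]-\{p,q,s\}$ has a perfect matching.
\item Distinct infeasible pairs are disjoint.
\item If there are two infeasible pairs, with ends $p$ and $q$,
respectively, then $G[X]$ is the path $psq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $Y\subseteq(X\cap S_0)-\{s\}$, the closed set $Y\cup N(Y)$
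has at least two vertices and has $\varepsilon=0$. By \eqref{eq:cut} and
Lemma~\ref{lem:reducible}(i), its surplus is at least $2$. Hall's theorem
gives (i). If three of the four edges had a common end $p$ in $X$, then
$X-\{p\}$ would be a nonempty closed set of surplus $0$. This proves
(ii). In (iii), only three edges leave $X-\{p,q\}$, so this set is
$\{s\}$.
\end{proof}

We apply (i) as follows. Suppose a $uv$-matching uses the edge $h$ at
$X$, and $\{h,f_t\}$ is a feasible pair. Then we can add $f_t$ and match
the rest of $X$ so that only $s$ remains to be covered by $g$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\noindent Both main theorems follow from the next statement.

\begin{theorem}\label{thm:irreducible}
If $G$ satisfies $(*)$, then $G$ is the Petersen graph.
\end{theorem}

\begin{proof}
As $G$ is uncolourable, it is enough to prove that it has at most ten
vertices. Suppose that it has more.

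\medskip\noindent
Claim 1. \emph{The edge $g$, if it exists, has at most one end on $C$.}

\medskip\noindent
\emph{Proof of Claim 1.} Otherwise $g$ joins two inner vertices. They are
not consecutive on $C$ by Lemma~\ref{lem:reducible}(ii). Up to
reflection, $g$ is one of $x_1x_3$, $x_1x_4$, $x_1y_1$, and $x_1y_2$.

If $g=x_1x_3$, then the cut around the triangle $x_1x_2x_3$ contains the
uncovered edge $ax_1$, contrary to Lemma~\ref{lem:reducible}(iii). If
$g=x_1x_4$ or $g=x_1y_1$, switch $M_3$ along the circuit $a'ax_1x_4bb'$
or $a'ax_1y_1$, respectively. The resulting perfect matching is disjoint
from $M_2$, which is impossible.

Let $g=x_1y_2$. All blocks are single vertices. A $y_1b$-matching extends
to a perfect matching of $G$ by $a'a$, $x_1x_2$, and $y_2b'$. An
$ab$-matching extends by $a'y_1$, $x_1x_2$, and $y_2b'$. In both cases
the unused edges of $C+g$ form paths of lengths $2$ and $4$, so
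Lemma~\ref{lem:even} excludes both matchings. Hence $a$, $b$, and $y_1$
have a common neighbour $w$ in $H$. Only three edges leave $H-w$, so
$H-w$ is a single vertex and $G$ has ten vertices. This proves Claim~1.

\medskip\noindent
Claim 2. \emph{In type II, both $x_1$ and $x_4$ are attached.}

\medskip\noindent
\emph{Proof of Claim 2.} Otherwise, by reflection and Claim~1, we may
assume that $g=x_4s$ with $s\in S_0$. We use the good sets
\[
Y_1=\{a',a,x_1,x_4\},\qquad
Y_2=\{x_4,b,b',x_1\},\qquad
Y_3=\{x_2,x_3,x_4,a'\}.
\]

Suppose that $\beta(x_1)=\beta(x_2)=X$. Then $s\in X$. Let $h_1$ and
$h_2$ be the edges of $\Gamma$ at $X$ of colours $1$ and $2$. By
Lemma~\ref{lem:feasible}(ii), the pair $\{h_i,f_{x_1}\}$ is feasible for
some $i$. Adding $f_{x_1}$ to the edges of colour $i$ in $\Gamma$
contradicts Lemma~\ref{lem:good} for $Y_i$.

Thus $\beta(x_1)\ne\beta(x_2)$, and Lemma~\ref{lem:admissible} gives
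$\beta(x_1)=\beta(b')$ and $\beta(x_2)=\beta(a')$. Moreover,
$\beta(x_3)\ne\beta(a')$, for otherwise $x_3$ would be hidden and hence
attached to $\beta(b')$.

The edges $f_{b'}$ and $f_{x_1}$ have a common end. This is clear if
their block is a single vertex. If not, the block contains $s$. Were the
pair feasible, we could add $f_{x_1}$ to a $bb'$-matching, contrary to
Lemma~\ref{lem:good} for $Y_2$. In the same way, an $a'x_3$-matching and
the set $Y_3$ show that $f_{a'}$ and $f_{x_2}$ have a common end.

The set $T=(S_0-\{s\})\cup\{a',a,x_1\}$ has the same size as $A$. By
Lemma~\ref{lem:good} for $Y_1$, it cannot be matched with $A$. Hall's
theorem gives $Y\subseteq T$ with $|N(Y)|<|Y|$. Each of $a'$, $a$, and
$x_1$ has just one neighbour in $A$, so we may assume that $Y$ contains
all three. The closed set $Z=N(Y)\cup(Y\cap S_0)$ then has
$\sigma(Z)\le2$ and $\varepsilon(Z)=0$. Its cut contains the five edges
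$f_{b'},f_{a'},f_a,f_{x_1},f_{x_2}$, so by \eqref{eq:cut} it contains
exactly one further edge $h$. Consequently,
\[
\delta\bigl(Z\cup\{b',a',a,x_1,x_2\}\bigr)=\{h,\ bb',\ x_2x_3\}.
\]
Since $x_2x_3$ is uncovered, this contradicts
Lemma~\ref{lem:reducible}(iii) and proves Claim~2.

\medskip\noindent
Claim 3. \emph{After possibly exchanging $R$ and $R'$ in type III, the
vertices of some admissible pair are attached to different blocks.}

\medskip\noindent
\emph{Proof of Claim 3.} In type I this is Lemma~\ref{lem:blocks}(iv). In
type II, the admissible pairs are the consecutive pairs in the sequence
$x_2,x_1,x_4,x_3$. By Claim~2 the attached vertices form an interval of
this sequence, so Lemma~\ref{lem:blocks}(iv) applies again.

Suppose that the claim fails in type III. Then the attached inner
vertices of $R$ share a block $X$, and those of $R'$ share a block
$X'\ne X$. By Claim~1, both $x_i$ and $y_i$ are attached for some $i$.
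For the full $x_iy_i$-matching $K$, the graph $G_K$ contains all of
$\Gamma-V(C)$. By Lemma~\ref{lem:cross}, no component of $\Gamma-V(C)$
meets both $\{\beta(a),\beta(b),X\}$ and $\{\beta(a'),\beta(b'),X'\}$.
Thus $V(H)$ splits into two closed sets, one containing each of these
collections. Their surpluses are positive and add up to $2$, so the two
sets are the blocks $X$ and $X'$.

By Lemma~\ref{lem:blocks}(iv), exactly $1+\varepsilon(X)$ inner vertices
of $R$ are attached, and similarly for $R'$. It follows that $g$ exists
and has one end in each of $U=X\cup V(R)$ and $U'=X'\cup V(R')$. Hence
$\delta(U)=\{aa',bb',g\}$.

Let $r$ be the new vertex of $G/U'$. If $g$ has an end on $R$, then $X$
is a single vertex, so $G/U'$ has six vertices and is colourable.
Otherwise take $(A\cap X)\cup\{r,x_2\}$ as one class of a partition of
$V(G/U')$ into two classes. Only $ax_1$ and $f_{x_2}$ lie within a class,
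so $G/U'$ is colourable by Theorem~\ref{thm:almost}. The same holds for
$G/U$. Therefore $G$ is colourable, and this contradiction proves
Claim~3.

\medskip

Fix a pair $(u,v)$ given by Claim~3, and put $X_a=\beta(a')$ and
$X_b=\beta(b')$. These blocks are distinct by Lemma~\ref{lem:admissible}.

\medskip\noindent
Claim 4. \emph{Every attached inner vertex is attached to $X_a$ if it is
even and to $X_b$ if it is odd. Moreover,
$V(H)=X_a\cup X_b\cup\{w,c\}$, where $w$ is adjacent to $a$, $b$, and
$c$, and $c$ is joined to $X_a$ by an edge $h_a$ and to $X_b$ by an edge
$h_b$.}

\medskip\noindent
\emph{Proof of Claim 4.} In types I and III, the first statement follows
from Lemmas~\ref{lem:admissible} and~\ref{lem:hidden}. In type II, follow
the attached vertices in the sequence $x_2,x_1,x_4,x_3$. Their block
changes at least once, and by Lemma~\ref{lem:admissible} each change is
between $X_a$ and $X_b$. So all these vertices are attached to $X_a$ or
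$X_b$. They are therefore hidden, and Lemma~\ref{lem:hidden} gives the
statement.

The full $uv$-matching $K$ now exists, and any $ab$-matching would lie in
$E(F)\cup K$. By Lemma~\ref{lem:admissible}(i), we have
$\beta(a)=\beta(b)$. This block differs from $X_a$ and $X_b$, because a
block meets just one edge of each of the colours $1$ and $2$. By
Lemma~\ref{lem:blocks} it is a single vertex $w$. Each of $w$, $X_a$, and
$X_b$ meets exactly one edge of $\Gamma$ that does not end on $C$. These
three edges are the only ones leaving the rest of $H$, which is
consequently a single vertex $c$. Claim~4 follows.

\medskip

In type I we conclude that $G$ has ten vertices. Hence $|C|=8$. At most
two inner vertices are attached to each of $X_a$ and $X_b$, so by
Lemma~\ref{lem:blocks}(iv) both blocks have $\varepsilon\le1$. Thus $g$
exists, and it either joins $X_a$ to $X_b$ or joins one of them to $C$.

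\medskip\noindent
Claim 5. \emph{The edge $g$ joins $X_a$ to $X_b$.}

\medskip\noindent
\emph{Proof of Claim 5.} Otherwise, by reflection, we may assume that the
end of $g$ on $C$ is even. It is $x_2$ in type II and $y_2$ in type III.
The block $X_a$ is then a single vertex $z$, and the other end of $g$
lies in $X_b$.

In type II, consider the edges $wb$, $za'$, $f_{b'}$, $h_b$, and $g$. By
Lemma~\ref{lem:good} for $\{b,b',a',x_2\}$, the pair $\{f_{b'},h_b\}$ is
infeasible. Let $p$ be its common end. Exactly three edges leave
$\{a',a,x_4,b,b',w,c,z,p\}$, one of them the uncovered edge $ax_1$.

In type III, consider the edges $wa$, $zx_2$, $f_{x_1}$, $h_b$, and $g$.
By Lemma~\ref{lem:good} for $\{a,x_1,x_2,y_2\}$, the edges $f_{x_1}$ and
$h_b$ have a common end $p$. Exactly three edges leave
$\{a',a,x_1,x_2,b,w,c,z,p\}$, one of them the uncovered edge $a'y_1$.

Both conclusions contradict Lemma~\ref{lem:reducible}(iii), and Claim~5
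is proved.

\medskip

It remains to choose feasible pairs at $X_a$ and $X_b$ simultaneously.
For brevity, we write $t$ for the edge $f_t$ within a pair.

Consider type III. The pairs $\{x_2,y_2\}$ and $\{x_1,y_1\}$ are
feasible, since their edges have colour $3$. Using $wa$ and the good set
$\{a,x_1,x_2,y_2\}$, we see that $\{x_1,h_b\}$ is infeasible. Using $wb$
and the good set $\{x_1,x_2,b,y_1\}$, we see that $\{x_2,h_a\}$ is
infeasible. By Lemma~\ref{lem:feasible}(ii), the pairs $\{x_1,b'\}$ and
$\{a',h_a\}$ are feasible. Together with $wa$ they contradict
Lemma~\ref{lem:good} for $\{a',a,x_1,b'\}$.

In type II, Lemma~\ref{lem:good} shows that each row of the following
table contains an infeasible pair.
\[
\begin{array}{c|c|c|c}
\text{good set}&\text{edge at }w&\text{pair at }X_a&\text{pair at }X_b\\
\hline
\{a',a,x_1,x_4\}&wa&\{a',x_4\}&\{x_1,h_b\}\\
\{b',a',a,x_3\}&wa&\{a',h_a\}&\{b',x_3\}\\
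\{x_4,b,b',x_1\}&wb&\{x_4,h_a\}&\{b',x_1\}\\
\{b,b',a',x_2\}&wb&\{a',x_2\}&\{b',h_b\}
\end{array}
\]
We apply Lemma~\ref{lem:feasible}(ii) repeatedly. The last two pairs at
$X_b$ intersect, so one of the last two pairs at $X_a$ is infeasible. The
first two pairs at $X_a$ are then feasible, so the first two at $X_b$ are
infeasible. Hence the last two at $X_b$ are feasible, and the last two at
$X_a$ are both infeasible.

By Lemma~\ref{lem:feasible}(iii), $X_b$ is a path $psq$, with $p$
adjacent to $b'$ and $x_3$, and $q$ adjacent to $x_1$ and $c$. Likewise,
$X_a$ is a path $p's'q'$, with $p'$ adjacent to $a'$ and $x_2$, and $q'$
adjacent to $x_4$ and $c$. Furthermore, $g=ss'$. But then
\[
(w,\,a,\,x_1,\,q,\,c,\,q',\,s',\,s,\,p,\,b',\,a',\,p',\,x_2,\,x_3,\,x_4,\,b)
\]
is a Hamiltonian circuit, so $G$ is colourable. This contradiction
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
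Let $G$ be cyclically $4$-edge-connected with $\df(G)\le4$ and
$\pi(G)\ge5$. Then $\df(G)\in\{3,4\}$, and $G$ does not have two disjoint
triangles. By Lemma~\ref{lem:short}, it has a short $3$-array. If $X$
were a reducible set, cyclic $4$-edge-connectivity would force its
complement to be a single vertex, and a colouring of $X$ would colour
$G$. Thus $G$ satisfies $(*)$ and is the Petersen graph by
Theorem~\ref{thm:irreducible}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

\noindent We first compute the perfect matching index from a Petersen
partition. The cover used in the second half of the proof is modelled on
the standard cover of the Tietze graph; see \cite[Section~2]{EM}.

\begin{lemma}\label{lem:partition}
Let $G$ be a bridgeless cubic graph with a Petersen partition. If the
partition is tight, then $\pi(G)=5$. Otherwise $\pi(G)\le4$.
\end{lemma}

\begin{proof}
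Fix a colouring of each part. A perfect matching of $Pg$ lifts to $G$ by
taking, in each part, the colour class of its edge leaving that part.
Covers lift to covers, so $\pi(G)\le5$. If the partition is tight, then
covers of $G$ also project to covers of $Pg$, and $\pi(G)=5$.

Suppose that a perfect matching $N$ of $G$ contains all three edges
leaving a part $X$, and let $x$ be the corresponding vertex of $Pg$. The
vertices at distance $2$ from $x$ induce a hexagon, which is the core of
a $3$-array of $Pg$. Lift this array to $G$. The three edges at $x$ are
simply covered, so the lifted array covers all edges incident with $X$.
To form a fourth perfect matching, take the three uncovered edges of the
hexagon and the edges of $N$ incident with $X$. Exactly one chosen edge
leaves each part other than $X$, and we add its colour class in that
part. The four matchings cover $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
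By Lemmas~\ref{lem:short} and~\ref{lem:partition}, it suffices to show
that every connected bridgeless cubic graph $G$ with a short $3$-array
and $\pi(G)\ge5$ has a Petersen partition. We use induction on the number
of vertices. If $G$ has no reducible set, then $G=Pg$ by
Theorem~\ref{thm:irreducible}. If $X$ is reducible, then $\pi(G/X)\ge5$
by Lemma~\ref{lem:lift}. The smaller graph $G/X$ has a Petersen partition
by induction, and the same lemma gives one for $G$.
\end{proof}

\begin{remark}
The exceptional graphs in Theorem~\ref{thm:2} do occur with defect $4$.
Let $T$ be a minimal set of edges meeting every hexagon of $Pg$. Replace
each edge of $T$ with a path of length $3$ and double its middle edge.
The resulting graph is triangle-free and has a tight Petersen partition.
Its $3$-arrays project to $3$-arrays of $Pg$, and each of the latter has
a hexagonal core or at least six uncovered edges. Each edge of $T$ on a
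hexagonal core adds one uncovered edge to a best lift. By minimality,
some hexagon contains exactly one edge of $T$, so the defect is $4$.
\end{remark}

\section{Graphs with larger defect}\label{sec:larger}

\noindent We first show that Theorem~\ref{thm:1} does not extend to
defect $6$. Let $xy$ be an edge of $Pg$, let $x^0,x^1$ be the other
neighbours of $x$, and let $y^0,y^1$ be those of $y$. Take copies
$Q_0,Q_1,Q_2$ of $Q=Pg-\{x,y\}$ and new vertices $u$ and $a_i,b_i,c_i$
for $i\in\mathbb{Z}_3$. Join $a_i$ to $x^0_{i+1}$ and $y^0_{i-1}$, join
$b_i$ to $x^1_{i+1}$ and $y^1_{i-1}$, and join $c_i$ to $a_i$, $b_i$, and
$u$. The resulting graph $W$ on $34$ vertices is cyclically
$4$-edge-connected and has $\pi(W)=5$. It was found by H\"agglund
\cite{H}; the description and a proof of these properties are due to
Esperet and Mazzuoccolo \cite[Section~3]{EM}.

\begin{proposition}
The graph $W$ has defect at most $6$.
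\end{proposition}

\begin{proof}
List the edges leaving a copy of $Q$ in the order $x^0,x^1,y^0,y^1$.
Since $Q$ has a spanning $8$-cycle, it has a colouring in which these
edges all have colour $1$. The path with colours $1$ and $2$ that enters
at $y^0$ must leave at $y^1$, for otherwise exchanging its colours would
lead to a colouring of $Pg$. Exchanging them gives the pattern
$(1,1,2,2)$, which we use on $Q_0$.

The hexagon at distance $2$ from $x$ lies in $Q$ and is the core of a
$3$-array of $Pg$. The automorphisms of $Pg$ fixing $x$ and $y$ can
exchange $x^0,x^1$ and $y^0,y^1$ independently. We can therefore use such
arrays on $Q_1$ and $Q_2$ with the patterns $(2,3,2,3)$ and $(1,3,3,1)$,
respectively. Finally, colour $(a_ic_i,b_ic_i,uc_i)$ with $(1,2,3)$,
$(3,1,2)$, and $(3,2,1)$ for $i=0,1,2$. This is a $3$-array of $W$ with
six uncovered edges.
\end{proof}

The largest bound on the defect for which Theorem~\ref{thm:1} holds is
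thus $4$ or $5$. Our argument uses a matching that meets each of the
other two in a single edge, and a core of length $10$ need not provide
one.

With five perfect matchings one can go further, at the price of an
assumption on the array. The question of extending an optimal $3$-array
to a Berge cover was raised in \cite[Section~6]{KMNS}. The following
partial answer uses a weighting due to Kaiser, Kr\'al', and Norine
\cite{KKN}.

\begin{proposition}\label{prop:14}
Let a $3$-array of a cubic graph $G$ have at most $14$ uncovered edges
and no triply covered edge. Suppose that no cut $\delta(X)$ has one
simply covered edge and all its other edges doubly covered. Then the
array extends to a Berge cover.
\end{proposition}

\begin{proof}
Delete the doubly covered edges and duplicate the uncovered ones. By the
assumptions, the resulting multigraph $G'$ is cubic and bridgeless.
Theorem~\ref{thm:Edmonds} gives a random perfect matching $N$ of $G'$
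that contains each edge with probability $1/3$. It has at least one edge
in each $3$-edge-cut, and one on average, so it always has exactly one.
Given $N$, assign weight $1/5$ to its edges and $2/5$ to the others.
Every $3$-edge-cut has weight $1$, and every larger odd cut has weight at
least $1$. Theorem~\ref{thm:Edmonds} therefore gives a random perfect
matching $N'$ with these edge probabilities.

The matching $N$ misses both copies of a given uncovered edge with
probability $1/3$. In that event, $N'$ misses both with probability
$1/5$. The expected number of uncovered edges missed by $N\cup N'$ is
thus at most $14/15$, so some choice of $N$ and $N'$ misses none. Viewed
as perfect matchings of $G$, they complete the cover.
\end{proof}

\begin{thebibliography}{9}

\bibitem{D} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{E} J.~Edmonds, Maximum matching and a polyhedron with
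$0,1$-vertices, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965),
125--130.

\bibitem{EM} L.~Esperet and G.~Mazzuoccolo, On cubic bridgeless graphs
whose edge-set cannot be covered by four perfect matchings, \emph{J.
Graph Theory} 77 (2014), 144--157.

\bibitem{H} J.~H\"agglund, On snarks that are far from being $3$-edge
colorable, arXiv:1203.2015.

\bibitem{KKN} T.~Kaiser, D.~Kr\'al', and S.~Norine, Unions of perfect
matchings in cubic graphs, in: \emph{Topics in Discrete Mathematics},
Algorithms Combin. 26, Springer, 2006, 225--230.

\bibitem{KMNS} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, and
M.~\v{S}koviera, Berge's conjecture for cubic graphs with small colouring
defect, arXiv:2210.13234.

\bibitem{KMNS2} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, and
M.~\v{S}koviera, Cubic graphs of colouring defect $3$ and conjectures of
Berge and Alon--Tarsi, arXiv:2505.17569.

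\bibitem{MMMZ} E.~M\'a\v{c}ajov\'a, G.~Mazzuoccolo, V.~Mkrtchyan, and
J.~P.~Zerafa, Some snarks are worse than others, \emph{European J.
Combin.} 117 (2024), 103832.

\bibitem{S} E.~Steffen, $1$-factor and cycle covers of cubic graphs,
\emph{J. Graph Theory} 78 (2015), 195--206.

\end{thebibliography}

\end{document}
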